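\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\title{Multipartite unextendible entangled bases of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Multipartite unextendible entangled bases with Schmidt number $k$ (UEBk) were introduced by Guo, Jia and Li [arXiv:1502.00490]. Their bases are exponentially large in the number of parties, and they conjectured that bases with equal Schmidt coefficients (SUEBk) do not exist for qubits. We show that an SUEBk exists in $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$ for all $N\geq3$ and $2\leq k\leq d_1\leq\cdots\leq d_N$. This disproves the conjecture for every $N\geq 3$, and also a published nonexistence theorem for three qubits. Moreover, $O_k(d_1(d_1+\cdots+d_N))$ members suffice. The complements of our bases contain no state of Schmidt number $k$ or more, and among such bases this order is optimal for each fixed $k$, uniformly in $N$ and in the dimensions. For bounded local dimensions, the minimum sizes of a UEBk and of an SUEBk are both $\Theta(N)$.
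\end{abstract}

\section{Introduction}

An orthogonal set of states with prescribed entanglement can be maximal without spanning the whole space. The best known instance is the unextendible product basis (UPB), which gives rise to bound entanglement \cite{Bennett}. A UPB can be very small. It needs at least $1+\sum_i(d_i-1)$ members, Alon and Lov\'asz decided when this bound is attained \cite{AL}, and the other cases are studied in Refs.~\cite{CJ,Johnston,Wang26}.

Bravyi and Smolin introduced the unextendible maximally entangled basis (UMEB) and showed that two qubits have none \cite{BS}. Guo and Wu interpolated between the two notions with the unextendible entangled basis of Schmidt number $k$ (UEBk), called special (SUEBk) if all Schmidt coefficients are equal \cite{GW}. Many bipartite constructions have followed, see for example Refs.~\cite{WLFZ,SZG,Wang19}.

Less is known for $N\geq3$ parties. Guo, Jia and Li \cite{GJL} obtained multipartite UEBks by lifting bipartite ones. Each step multiplies the size by the dimension of the new party, so these bases are exponentially large. For $k=d_1=\cdots=d_N$ an SUEBk can be lifted only from a bipartite UMEB, and they conjectured that no SUEB2 exists for any number of qubits. Zhang, Zhao, Jing and Fei \cite{ZZJF} stated the three-qubit case as a theorem. Halder and Sen \cite{HS} quote that statement, and construct multiqubit unextendible bases of another kind, which contain W states.

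In this paper we settle the existence problem and find the order of the minimum size. Call a UEBk strong if its complement contains no state of Schmidt number at least $k$, and put $S=d_1+\cdots+d_N$. We prove that for all $N\geq3$ and $2\leq k\leq d_1\leq\cdots\leq d_N$ a strong SUEBk exists, and that its minimum size $n_{\min}$ satisfies
\begin{equation}\label{main}
\frac{d_1S}{12k}\;\leq\; n_{\min}\;\leq\; k^{C}d_1S,
\end{equation}
where $C$ is an absolute constant. We also prove that every UEBk, strong or not, has more than $S/6$ members.

The paper is organized as follows. Section 2 fixes the terminology. Section 3 proves existence. Section 4 contains the main construction, which gives the upper bound in Eq.~(\ref{main}), and Sect.~5 proves the lower bounds. Section 6 lists examples, including six unextendible GHZ states of three qubits. Section 7 concludes.

\section{Notations and terminologies}

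Throughout, $H=H_1\otimes\cdots\otimes H_N$ with $H_i=\C^{d_i}$, $N\geq3$ and $2\leq k\leq d_1\leq\cdots\leq d_N$. Unit product vectors $a_0,\dots,a_{r-1}$ are \emph{locally orthogonal} if their factors are pairwise orthogonal at every party. A vector $\sum_{y}\lambda_ya_y$ with all $\lambda_y\neq0$ is then said to have \emph{Schmidt number} $r$. This number is the rank of each one-party reduced state. If all $|\lambda_y|=1/\sqrt r$, we call the vector a GHZ$_r$ state. Most multipartite vectors have no decomposition of this form, and hence no Schmidt number.

\begin{definition}
An orthonormal set of fewer than $d_1\cdots d_N$ states of Schmidt number $k$ is a UEBk if its orthogonal complement contains no state of Schmidt number $k$. It is an SUEBk if, in addition, its members are GHZ$_k$ states \cite{GJL}. It is \emph{strong} if the complement contains no state of Schmidt number at least $k$.
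\end{definition}

The strong condition is how UEBks are described in Ref.~\cite{HS}. Proposition 2 of Ref.~\cite{GJL} asserts that it is automatic. The argument given there assumes that the Schmidt terms of a vector in the complement lie in the complement, so we do not use that proposition.

If $a_0,\dots,a_{k-1}$ are locally orthogonal, their span has the orthonormal basis of GHZ$_k$ states
\begin{equation}\label{fourier}
\frac1{\sqrt k}\sum_{y=0}^{k-1}e^{2\pi{\rm i}ly/k}a_y,\qquad 0\leq l<k.
\end{equation}
This gives the following familiar fact, in which $\mathbf 1=(1,\dots,1)$ and labels are added modulo the local dimensions.

\smallskip
\noindent{\bf Observation} {\it If all local dimensions are at least $k$ and one of them is divisible by $k$, the system has a complete orthonormal basis of GHZ$_k$ states.}
\smallskip

Indeed, the computational basis splits into the locally orthogonal $k$-tuples $\{|t+y\mathbf 1\rangle:0\leq y<k\}$, where the coordinate of $t$ at that one party is a multiple of $k$.

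\section{SUEBk in any multipartite system}

\begin{theorem}\label{exist}
A strong SUEBk exists in $H$. If $k=d_1=\cdots=d_N=d$ and $p$ is a prime divisor of $d$, there is one with $d^N(1-p^{-2})$ members.
\end{theorem}

\begin{proof}
For $d_N>k$ the usual subspace method \cite{GW,GJL,SZG} applies. If some $d_j$ is not divisible by $k$, replace $H_j$ by a subspace of dimension $k\lfloor d_j/k\rfloor$. Otherwise take $j=N$ and replace $H_N$ by a hyperplane. The smaller system has a GHZ$_k$ basis by the Observation. Every vector in its complement has rank less than $k$ at party $j$.

Now let all dimensions equal $k=d$, and first suppose that $d=p$ is prime. Identify $H_{N-1}\otimes H_N$ with the $p\times p$ matrices, so that product vectors are matrices of rank one. Put $\omega=e^{2\pi{\rm i}/p}$. Index the Weyl matrices $X^aZ^b$ by the field $\mathbb F_{p^2}\cong\mathbb F_p^2$, and choose their phases so that
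\[
W_0=I,\qquad W_v^p=I,\qquad W_uW_v\propto W_{u+v},\qquad {\rm Tr}(W_u^\dag W_v)=p\,\delta_{uv}.
\]
Fix $\xi\in\mathbb F_{p^2}\setminus\mathbb F_p$. For $w\neq0$ and $x\in\mathbb F_p$ define
\[
B_{w,x}=W_{\xi w}\cdot\frac1p\sum_{c\in\mathbb F_p}\omega^{cx}W_w^c .
\]
The second factor is a spectral projection of $W_w$ and has trace one. Hence, for fixed $w$, the $B_{w,x}$ are locally orthogonal unit product vectors. For $l\in\mathbb F_p$ and $t\in\mathbb F_p^{N-2}$ with $t_1=0$, we obtain the GHZ$_p$ state
\begin{equation}\label{weyl}
\psi_{t,w,l}=\frac1{\sqrt p}\sum_x|t+x\mathbf 1\rangle\otimes B_{w,x+l}
=\frac1{\sqrt p}\sum_c\omega^{cl}\,f_{t,c}\otimes\frac{W_{\xi w}W_w^c}{\sqrt p}.
\end{equation}
Here the vectors $f_{t,c}=p^{-1/2}\sum_x\omega^{cx}|t+x\mathbf 1\rangle$ form an orthonormal basis of the first $N-2$ parties.

We have $W_{\xi w}W_w^c\propto W_{(\xi+c)w}$, and $w\mapsto(\xi+c)w$ permutes the nonzero field elements for each $c$. So the vectors $f_{t,c}\otimes W_{\xi w}W_w^c/\sqrt p$ are, up to phases, the vectors $f_{t,c}\otimes W_v/\sqrt p$ with $v\neq0$, each taken once. Equation (\ref{weyl}) is a Fourier transform in $c$. Thus the $\psi_{t,w,l}$ are orthonormal, and their complement is
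\[
H_1\otimes\cdots\otimes H_{N-2}\otimes\Phi,\qquad \Phi=I/\sqrt p .
\]

For $d=pe$, write $H_i=\C^p\otimes\C^e$ and tensor each $\psi_{t,w,l}$ with each member of a complete GHZ$_e$ basis of $(\C^e)^{\otimes N}$. This gives $d^N(1-p^{-2})$ orthonormal GHZ$_d$ states. Their complement consists of the vectors having the entangled state $\Phi$ as a tensor factor between the last two parties. Since $N\geq3$, it has the form $H_1\otimes W$, where $W$ contains no nonzero product vector. If a Schmidt decomposition $\sum_y\lambda_yv_y\otimes b_y$, with $v_y\in H_1$, belonged to it, then every product vector $b_y$ would lie in $W$. This is impossible. \qed
\end{proof}

\section{Constructing small SUEBks from UPBs}

By a \emph{maximal product set} we mean an orthonormal set of product vectors to which no nonzero product vector is orthogonal. It is either a UPB or a complete product basis.

\begin{lemma}\label{lift}
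Let $j\geq2$ and let $E\subseteq H_j$ have codimension less than $k$. Let $\mathcal B$ be an orthonormal set of product vectors in $H_2\otimes\cdots\otimes H_N$ such that

(i) $\mathcal B$ can be partitioned into locally orthogonal $k$-tuples;

(ii) $\mathcal B$ contains a maximal product set of the system obtained by replacing $H_j$ with $E$.

\noindent Then $H$ has a strong SUEBk with at most $d_1|\mathcal B|$ members.
\end{lemma}

\begin{proof}
Let $U$ be the span of $\mathcal B$. We add the first party by cyclic shifts, as in Ref.~\cite{GJL}. Each tuple $(b_y)_y$ of $\mathcal B$ and each $x\in\mathbb Z_{d_1}$ give a locally orthogonal tuple $(|x+y\rangle\otimes b_y)_y$. By Eq.~(\ref{fourier}), $H_1\otimes U$ has an orthonormal basis of GHZ$_k$ states.

Suppose that a Schmidt decomposition $\sum_{y<r}\lambda_yv_y\otimes a_y$, with $v_y\in H_1$, lies in $H_1\otimes U^\perp$. Then each $a_y$ lies in $U^\perp$. By (ii), the factor of $a_y$ at party $j$ projects to zero in $E$. So $E^\perp$ contains $r$ orthonormal vectors, and $r<k$. If $H_1\otimes U\neq H$ we are done. Otherwise $\dim H=d_1|\mathcal B|$, and Theorem \ref{exist} applies. \qed
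\end{proof}

It remains to find such a set $\mathcal B$ with $O_k(S)$ members. Small UPBs are known. The difficulty is to give each member $k-1$ locally orthogonal companions while keeping the whole set orthogonal.

\subsection{Tight sets}

For local dimensions $e_1,\dots,e_L\geq1$, put $h=1+\sum_j(e_j-1)$. A maximal product set with exactly $h$ members is \emph{tight}. An orthonormal set of $h$ product vectors is tight if and only if, for every $j$, any $e_j$ of its $j$-th factors are linearly independent \cite{Bennett,AL}. Indeed, if this holds, a nonzero product vector is orthogonal to at most $h-1$ members. If it fails, one local vector is orthogonal to $e_j$ members, and the other parties can deal with the remaining $h-e_j$. In a tight set, the graph of pairs that are orthogonal at party $j$ is therefore $(e_j-1)$-regular: its degrees are at most $e_j-1$, and these bounds sum to $h-1$.

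We ignore parties of dimension one when naming a system. A system with at most one party trivially has a tight set. For the others we use the following result.

\smallskip
\noindent{\bf Theorem (Alon and Lov\'asz \cite{AL})} {\it A tight set exists unless the system is $2\otimes e$ with $e\geq 2$, or $h$ is odd and some $e_j$ is even.}
\smallskip

\emph{Splitting} a party into two orthogonal subspaces cuts the system into two pieces. The union of maximal product sets of the pieces is again maximal. If $h$ is odd and $e_j$ is even, the splitting $e_j=(e_j-1)+1$ makes $h$ even in both pieces. In a piece $2\otimes e$ we can split the qubit. Hence
\begin{quote}
$(*)$ every system can be cut into at most four pieces that have tight sets, by splitting only parties of even dimension.
\end{quote}
In particular, there is always a maximal product set with at most $4h$ members.

\subsection{Companions at qubits and qutrits}

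Consider a system with $b\geq0$ \emph{small} parties, each of dimension at least $k$ and at most $3$, and with \emph{free} parties of arbitrary dimensions $e_1,\dots,e_L\geq1$. In this subsection $h=1+\sum_j(e_j-1)$ refers to the free parties only.

\begin{definition}
A \emph{layered set} of size $|\Omega|$ is a family of product vectors $p_{y,s}$, $0\leq y<k$, $s\in\Omega$, such that

(i) each layer $\{p_{y,s}:s\in\Omega\}$ is a maximal product set;

(ii) for each $s$, the factors of $p_{0,s},\dots,p_{k-1,s}$ at every small party are orthonormal.

\noindent A \emph{coloring} assigns colors to $\Omega$ so that, whenever $s\neq s'$ have the same color, $p_{y,s}$ and $p_{y,s'}$ are orthogonal at a small party for every $y$.
\end{definition}

\begin{lemma}\label{layer}
For each $\ell\geq0$ there is a constant $c_\ell$ with the following property. Let $T\geq h+b$, and suppose that $\sum_j(e_j-1)\leq\sqrt T$ after at most $\ell$ free parties are left out of the sum. Then there is a layered set of size at most $c_\ell T$ with a coloring by at most $c_\ell h$ colors.
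\end{lemma}

\begin{proof}
We use two operations. When a free party is split, layered sets of the pieces can be united, and their sizes and numbers of colors add. A small party of dimension $e$ can be \emph{appended} by setting $p_{y,(s,x)}=p_{y,s}\otimes|x+y\rangle$ for $x\in\mathbb Z_e$. This multiplies the size by $e$ and needs no new colors.

If $b=0$, use $k$ copies of the set given by $(*)$, with all colors distinct. If $b>0$, then $k=2$ or $k=3$.

\smallskip
\emph{The case $k=2$.} Apply $(*)$ to all parties together. A splitting of a small party is a splitting of a qubit, and is undone by appending. So it suffices to treat a piece that has a tight set. Take this set, of size at most $h+2b$, as layer $0$.

At a small party the orthogonality graph is a perfect matching or a disjoint union of cycles. It therefore has an automorphism $\pi$ that sends every vertex to a neighbor. Give $p_{1,s}$ the factor of $p_{0,\pi(s)}$ at that party, and leave the free parties unchanged. The orthogonality graphs and the independence condition are preserved, so layer $1$ is tight too. The union of the graphs of the free parties has degree at most $h-1$. A proper vertex coloring of it with $h$ colors is the required coloring.

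\smallskip
\emph{The case $k=3$.} All small parties are now qutrits. We first prove a claim.

\smallskip
\noindent\emph{Claim. If the free parties have a tight set and $h=3^aw$ with integers $a\geq0$, $w\geq1$, then there is a layered set of size $O(h+b+w^2)$ with $h$ colors.}
\smallskip

Let $r\geq2$ be least such that $M:=3^rh\geq\max(18b,9w^2)$. Then $M=O(h+b+w^2)$. If $b<r$, simply append all the qutrits. Assume $b\geq r$.

Let $\Omega=\mathbb Z_3^r\times\{1,\dots,h\}$, and call the $3^r$ copies of $\{1,\dots,h\}$ cells. A \emph{$\mu$-factor} is a spanning graph on $\Omega$ whose components are complete tripartite graphs $K_{\mu,\mu,\mu}$. The edges between different cells are partitioned into factors $F_1,\dots,F_r$, where $F_t$ joins the vertices that first differ in coordinate $t$. Write $M=9Rw$, so that $R$ is a power of $3$ and $R\geq w$. Then $F_1$ is a $3Rw$-factor and $F_2$ is an $Rw$-factor.

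Two orthogonal Latin squares of order $q$ exist for all $q\neq2,6$ \cite{BSP}. Equivalently, $K_{q,q,q}$ decomposes into $q$ spanning sets of disjoint triangles. If such a $q$ divides $\mu$, then cutting each part into $q$ equal groups decomposes a $\mu$-factor into $q$ factors with parameter $\mu/q$. By repeated use of $q=3$, we can decompose $F_1$ into any odd number of factors up to $3R$, and $F_2$ into any odd number up to $R$. If $w\neq2,6$, any of the $3R$ resulting $w$-factors of $F_1$ can be decomposed once more with $q=w$, which adds $w-1\leq R-1$ factors each time.

The attainable total numbers of factors therefore start at $r$ and have gaps of at most two. They reach at least $3Rw$ if $w\neq2,6$, and at least $3R$ otherwise. In both cases they reach $M/18\geq b$. Choose a decomposition into $b$ or $b-1$ factors, with parameters $\mu_i$. Counting degrees gives $\sum_i2\mu_i=M-h$.

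Assign one qutrit to each factor, and choose an orthonormal basis $v_0,v_1,v_2$ of this qutrit for each component. In layer $y$, the vertices in part $x\in\mathbb Z_3$ of that component receive $v_{x+y}$. At the free parties, put on each cell a copy of the tight set, rotated by local unitaries. Every layer is then orthonormal.

Choose the bases and unitaries generically. Then any three of the basis vectors chosen at a qutrit are independent, and so are any $e_j$ of the $M$ factors at the $j$-th free party. To see this, note that each determinant in question is nonzero for some invertible transformations of the copies, and that the unitary group is Zariski dense in the general linear group. A nonzero product vector is thus orthogonal to at most
\[
\sum_i2\mu_i+\sum_j(e_j-1)=M-1
\]
members of a layer, so every layer is maximal. Color each vertex by its position in its cell, and append the last qutrit if one is left. This proves the Claim.

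\smallskip
We finish by induction on $\ell$. For $\ell=0$ we have $h\leq\sqrt T+1$. Apply $(*)$ to the free parties and the Claim to each piece.

For $\ell>0$, let $Q$ be a power of $3$ with $\sqrt T\leq Q<3\sqrt T$, and let $e$ be the dimension of a party that was left out. If $e\leq2Q$, use the induction hypothesis with $49T$ in place of $T$. Otherwise split $e=e'+e''$ so that $0\leq e''<2Q$ and $2Q$ divides $h'=h-e''$. The piece with $e''$, absent if $e''=0$, is handled by induction in the same way. The piece with $e'$ has the even parameter $h'$. Unless its free parties form a system $2\otimes x$, they have a tight set, and the Claim applies with $w=h'/Q\leq\sqrt T$. In the remaining case, split the qubit, and split $x$ into a multiple of $Q$ and a remainder less than $Q$. Each resulting piece has at most one nontrivial free party, and the Claim applies with $w\leq3\sqrt T$. \qed
\end{proof}

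\subsection{Companions at larger parties}

We say that a set of parties \emph{carries $K$ colors} if the following holds. To each unit product vector $v$ on these parties and each of $K$ colors $c$, one can assign unit product vectors $v_1(c),\dots,v_{k-1}(c)$ so that $v,v_1(c),\dots,v_{k-1}(c)$ are locally orthogonal, and
\[
v_y(c)\perp v'_y(c')\quad\text{for all }v,\ v',\ y\text{ and all }c\neq c'.
\]
These numbers of colors multiply over disjoint sets of parties.

\begin{lemma}\label{color}
Let $d\geq k$. One party of dimension $d$ carries $\lfloor d/k\rfloor$ colors. Two parties of dimensions at least $d$ carry $\lfloor d/2\rfloor$ colors.
\end{lemma}

\begin{proof}
For one party, fix $\lfloor d/k\rfloor$ orthogonal subspaces of dimension $k$. Choose the $v_y(c)$ orthonormal in the intersection of the $c$-th subspace with $v^\perp$.

For two parties, put $g=\lfloor d/2\rfloor$ and fix orthogonal planes $\Pi_c$, $c\in\mathbb Z_g$, in each of them. Since $k-1\leq2g$, we can divide $\{1,\dots,k-1\}$ into two intervals of length at most $g$, one for each party. If $y$ lies in the interval of a party, choose the factor of $v_y(c)$ at that party in $\Pi_{y+c}$ and orthogonal to the factor of $v$. The vectors chosen at one party lie in different planes, so they are orthonormal. Extend them, together with the factor of $v$, to $k$ orthonormal vectors. \qed
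\end{proof}

\subsection{The construction}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that $H$ always has a strong SUEBk with at most $k^Cd_1S$ members.
\end{theorem}

\begin{proof}
Call a party $i\geq2$ large if $d_i\geq4$, and let $L$ be the number of large parties. Put $c_*=\max(4,c_1)$, and fix an absolute constant $L_0\geq7$ such that
\begin{equation}\label{L0}
2^{\lfloor(m-7)/2\rfloor}\geq36c_*m^2\quad\text{for all }m\geq L_0.
\end{equation}

\emph{Case 1: $L<L_0$.} Let $\Lambda$ consist of party $2$ and the large parties. For $i\in\Lambda$ write $d_i=kq_i+\rho_i$ with $0\leq\rho_i<k$. Choose identifications
\begin{align*}
H_2\supseteq E&=\C^k\otimes\C^{q_2},\\
H_i&=(\C^{k+\rho_i}\otimes\C^1)\oplus(\C^k\otimes\C^{q_i-1}),\qquad i\in\Lambda\setminus\{2\}.
\end{align*}
In each tensor product, call the first factor the tag and the second the body.

For every choice of one nonzero summand at each party of $\Lambda$, regard the bodies as free parties, and the parties $i\geq3$ outside $\Lambda$ as small. Lemma \ref{layer}, with $\ell=L_0$ and $T=S$, gives a layered set $p_{y,s}$. Let $\mathcal B$ consist of the vectors
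\[
|\tau\rangle\otimes p_{\tau_2,s},
\]
over all choices of summands, all tag labels $\tau=(\tau_i)_{i\in\Lambda}$ and all $s$. These are product vectors of the original parties. For each choice of summands and each $\tau$ they form a maximal product set of the corresponding piece. So $\mathcal B$ is a maximal product set of $E\otimes H_3\otimes\cdots\otimes H_N$.

The tuples $(|\tau+y\mathbf 1\rangle\otimes p_{y,s})_{0\leq y<k}$ with $\tau_2=0$ partition $\mathcal B$. They are locally orthogonal, by the tags at the parties of $\Lambda$ and by the layers at the others. Finally $|\mathcal B|\leq(3k)^{L_0}c_{L_0}S$, and Lemma \ref{lift} applies.

\smallskip
\emph{Case 2: $L\geq L_0$.} Let $j$ be the first large party. Choose $E\subset H_j$ of codimension $k-1$ and an orthonormal basis $z_1,\dots,z_{k-1}$ of $E^\perp$. Put $g=\lfloor\max(k,4)/2\rfloor$, so that $g\geq\max(2,k/3)$. Apply Lemma \ref{color} to parties $N$ and $N-1$ singly, and to the other large parties except $j$ in pairs; an unpaired party carries one color. By Eq.~(\ref{L0}), the large parties other than $j$ carry
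\[
K=\Big\lfloor\frac{d_N}k\Big\rfloor\Big\lfloor\frac{d_{N-1}}k\Big\rfloor g^{\lfloor(L-3)/2\rfloor}
\geq\frac{d_Nd_{N-1}}{36}\,2^{\lfloor(L-7)/2\rfloor}\geq c_*L^2d_Nd_{N-1}
\]
colors.

Consider parties $2,\dots,N$ with $H_j$ replaced by $E$, and regard the large parties as free. If $Ld_{N-1}<\sqrt S$, Lemma \ref{layer} applies with $T=S$ and with party $N$ left out. It gives a layered set $p_{y,s}$ of size at most $c_*S$ with at most $c_*Ld_N\leq K$ colors. If $Ld_{N-1}\geq\sqrt S$, then $K\geq4S$. In this case take a maximal product set $\{p_{0,s}\}$ with at most $4S$ members and give them distinct colors. At each small party, extend the factor of $p_{0,s}$ arbitrarily to $k$ orthonormal vectors, and call these the factors of $p_{y,s}$.

In either case put $b_{0,s}=p_{0,s}$. For $1\leq y<k$, let $b_{y,s}$ be the product vector with the following factors:
\begin{itemize}
\item at party $j$, the vector $z_y$;
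\item at the small parties, the factors of $p_{y,s}$;
\item at the other large parties, the vector $v_y(c)$, where $v$ is the part of $p_{0,s}$ on these parties and $c$ is the color of $s$.
\end{itemize}
For fixed $s$ these $k$ vectors are locally orthogonal. Vectors with different $y$ are orthogonal at party $j$. Two vectors with the same $y\geq1$ are orthogonal at a large party if their colors differ, and at a small party if their colors agree. The vectors with $y=0$ form a maximal product set. Lemma \ref{lift} now gives a strong SUEBk with at most $c_*kd_1S$ members.

Since $k\geq2$, the bounds in both cases are at most $k^Cd_1S$ for an absolute constant $C$. \qed
\end{proof}

\section{Lower bounds}

Let $J=\{1,\dots,N\}$ if $N$ is even and $J=\{2,\dots,N\}$ if $N$ is odd. Thus $|J|$ is even and $\sum_{i\in J}d_i\geq2S/3$. For $1\leq r\leq d_1$ define the integer
\[
\nu_r=\sum_{i\in J}\Big(d_i-\frac{r+1}2\Big).
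\]
The next proposition also allows local dimensions equal to one. Part (b) is a multipartite analogue of the bound of Cubitt, Montanaro and Winter on subspaces without states of small Schmidt rank \cite{CMW}.

\begin{proposition}\label{euler}
Let $P:H\to\C^n$ be linear.

(a) If $n\leq\nu_r$, then $\ker P$ contains $r$ locally orthogonal product vectors.

(b) If $n<r(\nu_r+1)$, then $\ker P$ contains a state with Schmidt number between $1$ and $r$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_r$. By adding zero coordinates to $P$, we may assume that $n$ is as large as allowed. We use the fact that every continuous section of a complex vector bundle with nonzero top Chern class has a zero \cite{BT}.

Let $X=\prod_{i\in J}\mathbb P(H_i)^r$, with tautological line bundles $\ell_{ij}$ and classes $x_{ij}=c_1(\ell_{ij}^*)$, $1\leq j\leq r$. Integration over $X$ extracts the coefficient of $\prod_{i,j}x_{ij}^{d_i-1}$. If $N$ is odd, let $\ell_{11},\dots,\ell_{1r}$ be fixed orthogonal lines in $H_1$. Put
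\[
\mathcal L_j=\bigotimes_{i=1}^N\ell_{ij}\subset H,\qquad u_j=c_1(\mathcal L_j^*)=\sum_{i\in J}x_{ij}.
\]
The orthogonal projections $\ell_{ij}\to\ell_{il}$, for $i\in J$ and $j<l$, define a section of $\mathcal O=\bigoplus{\rm Hom}(\ell_{ij},\ell_{il})$. It vanishes exactly where the lines $\mathcal L_j$ are locally orthogonal. The top Chern class of $\mathcal O$ is
\[
\Theta=\prod_{i\in J}\Delta(x_{i1},\dots,x_{ir}),\qquad \Delta(z)=\prod_{j<l}(z_j-z_l).
\]
Expanding each $\Delta$ as a Vandermonde determinant gives
\begin{align}
G(z):=\int_X\Theta\,e^{\sum_jz_ju_j}
&=\prod_{i\in J}\det\left(\frac{z_j^{\,d_i-r+l-1}}{(d_i-r+l-1)!}\right)_{j,l=1}^r\nonumber\\
&=\gamma\,(z_1\cdots z_r)^{\sum_{i\in J}(d_i-r)}\Delta(z)^{|J|},\label{G}
\end{align}
where $\gamma>0$ because $|J|$ is even. This polynomial is homogeneous of degree $r\nu$. If $G_\alpha$ is its coefficient of $z^\alpha$, then $\int_X\Theta u^\alpha=\alpha!\,G_\alpha$.

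(a) Add the sections $P|_{\mathcal L_j}$ of ${\rm Hom}(\mathcal L_j,\C^\nu)$. The top Chern class of the total bundle integrates to $(\nu!)^rG_{(\nu,\dots,\nu)}$. On the unit torus, $(z_j-z_l)^2=-z_jz_l|z_j-z_l|^2$. Hence $G_{(\nu,\dots,\nu)}$ is, up to sign, the mean of $\gamma|\Delta|^{|J|}$ over the torus, which is nonzero. A common zero of the sections gives the required vectors.

(b) Let $Y\to X$ be the bundle of lines in $\mathcal L_1\oplus\cdots\oplus\mathcal L_r$. Let $\mathcal T$ be its tautological bundle and $\eta=c_1(\mathcal T^*)$. The map $(a_1,\dots,a_r)\mapsto P(\sum_ja_j)$ is a section of ${\rm Hom}(\mathcal T,\C^n)$, where $n=r\nu+r-1$. By the projective bundle formula, $\eta^n$ pushes forward to $\sum_{|\alpha|=r\nu}u^\alpha$. Therefore
\[
\int_Y\Theta\,\eta^n=\sum_\alpha\alpha!\,G_\alpha=\int_{(0,\infty)^r}G(z)\,e^{-z_1-\cdots-z_r}\,dz>0
\]
by Eq.~(\ref{G}). So this section has a common zero with the section of $\mathcal O$. At that point $\sum_ja_j$ is a nonzero vector of $\ker P$ in Schmidt form. \qed
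\end{proof}

The two integrals above are of Dyson and Selberg type, but only their positivity was needed.

\begin{theorem}\label{lower}
Every UEBk has at least $\nu_k+1>S/6$ members. Every strong UEBk has at least
\begin{equation}\label{low}
(d_1-k+1)\Big(1+\sum_{i\in J}\Big(d_i-\frac{d_1+k}2\Big)\Big)
\end{equation}
members, and at least $d_1S/(12k)$ members.
\end{theorem}

\begin{proof}
Let $P$ list the inner products with the $n$ members. If $n\leq\nu_k$, Proposition \ref{euler}(a) puts a GHZ$_k$ state in the complement. So $n>\nu_k$. Since $d_i-(k+1)/2\geq d_i/4$, we have $\nu_k\geq S/6$.

Suppose that the basis is strong. Choose $\phi\in\ker P$ with the largest Schmidt number, or $\phi=0$ if no state in $\ker P$ has one. This number is at most $k-1$. So there are subspaces $H_i'\subset H_i$ of dimension $d_i-k+1$ orthogonal to the local supports of $\phi$. If $n$ were smaller than (\ref{low}), Proposition \ref{euler}(b) with $r=d_1-k+1$ would give a state $\phi'\in\ker P\cap\bigotimes_iH'_i$ in Schmidt form. Then $\phi+\phi'$ would have a larger Schmidt number than $\phi$, a contradiction.

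If $d_1\geq2k$, then (\ref{low}) is at least $(d_1/2)\sum_{i\in J}d_i/4\geq d_1S/12$. If $d_1<2k$, then $n>S/6>d_1S/(12k)$. \qed
\end{proof}

Theorems \ref{upper} and \ref{lower} prove Eq.~(\ref{main}). The first lower bound uses only the absence of GHZ$_k$ states from the complement, so it also holds under the weaker definition of an SUEBk used in Ref.~\cite{SZG}. Under any of these definitions we obtain the following.

\begin{corollary}
If the smallest local dimension $d_1$ is bounded, the minimum sizes of a UEBk and of an SUEBk are both $\Theta(d_1+\cdots+d_N)$. If all local dimensions are bounded, they are $\Theta(N)$.
\end{corollary}

\section{Examples}

\subsection{Three qubits}

\noindent{\bf Example 1} Let $\Phi_{1}=(|00\rangle+|11\rangle)/\sqrt2$, $\Phi_{2}=(|00\rangle-|11\rangle)/\sqrt2$ and $\Phi_3=(|01\rangle+|10\rangle)/\sqrt2$. Put $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ and $|u_\pm\rangle=(|0\rangle\pm{\rm i}|1\rangle)/\sqrt2$. Divide the following six vectors by $\sqrt2$:
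\begin{align*}
|0\rangle\Phi_1\pm|1\rangle\Phi_2&=|\pm\rangle|0\rangle|0\rangle+|\mp\rangle|1\rangle|1\rangle,\\
|0\rangle\Phi_2\pm|1\rangle\Phi_3&=|u_\mp\rangle|u_+\rangle|u_+\rangle+|u_\pm\rangle|u_-\rangle|u_-\rangle,\\
|0\rangle\Phi_3\pm|1\rangle\Phi_1&=|\pm\rangle|+\rangle|+\rangle-|\mp\rangle|-\rangle|-\rangle.
\end{align*}
The left sides show that they are orthonormal, and the right sides show that they are GHZ states. Their complement is $\C^2\otimes(|01\rangle-|10\rangle)$. A state in it has local ranks $1,2,2$, so it has no Schmidt form. Thus the six states form a strong SUEB2.

They are also a three-qubit UMEB in the sense of Ref.~\cite{ZZJF}, contrary to the theorem stated there. The argument of that paper examines one complete GHZ basis, and does not show that every orthogonal set of GHZ states can be completed.

\subsection{Many qubits}

\noindent{\bf Example 2} Let $N\geq5$ and let $\{p_s\}$ be a UPB of $N-2$ qubits with $m$ members. Form $\tilde p_s$ by applying the antiunitary map $\alpha|0\rangle+\beta|1\rangle\mapsto\bar\beta|0\rangle-\bar\alpha|1\rangle$ to every factor. Then $\{\tilde p_s\}$ is also a UPB, and $p_s,\tilde p_s$ are locally orthogonal. By the proof of Lemma \ref{lift}, the $4m$ states
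\[
\frac{|00\rangle p_s\pm|11\rangle\tilde p_s}{\sqrt2},\qquad\frac{|10\rangle p_s\pm|01\rangle\tilde p_s}{\sqrt2}
\]
form a strong SUEB2. One can take $m=N-1$ for odd $N$ \cite{AL}, and $m\leq N+2$ for all $N$ \cite{Johnston}. Using Theorem \ref{exist} for $N=3,4$, we find that the minimum size of an $N$-qubit SUEB2 lies between $\lfloor N/2\rfloor+1$ and $4N+8$ for every $N\geq3$.

\subsection{Many qudits}

\noindent{\bf Example 3} Let all dimensions equal $d\geq4$, let $N\geq16$, and let $E\subset H_2$ have codimension $k-1$. At most one splitting is needed in $(*)$. So $E\otimes H_3\otimes\cdots\otimes H_N$ has a maximal product set with $m\leq2(d-1)(N-1)$ members. With $g=\lfloor d/2\rfloor$, parties $3,\dots,N$ carry $g^{\lfloor N/2\rfloor-1}\geq4g(N-1)\geq m$ colors. The construction in Case 2 of Theorem \ref{upper}, with distinct colors, gives a strong SUEBk with at most
\[
2kd(d-1)(N-1)
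\]
members for every $2\leq k\leq d$, in a space of dimension $d^N$.

\section{Conclusion and discussion}

An SUEBk exists in every system of three or more parties and for every admissible $k\geq2$, so the obstruction for two qubits does not persist for more parties. These bases need not be exponentially large. For each fixed $k$, the smallest strong SUEBk has size $\Theta(d_1S)$, and when $d_1$ is bounded the smallest UEBk of any kind has size $\Theta(S)$.

Two questions remain. We have not found the exact minimum, or the true dependence on $k$ in Eq.~(\ref{main}). Also, if a UEBk is allowed to have states of Schmidt number greater than $k$ in its complement, our bounds for fixed $k$ differ by a factor of order $d_1$. It would be interesting to know whether such a basis can always have $O_k(S)$ members.

\end{document}
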